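# An isoperimetric inequality for the Neumann $p$-Laplacian on centrally symmetric regions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that for every $1<p<\infty$ the disk uniquely maximizes the first nonzero Neumann eigenvalue of the $p$-Laplacian among centrally symmetric plane regions of given area. No convexity or simple connectivity is assumed. The inequality has a quadratic remainder, and it persists for regions that are sufficiently much closer to being symmetric than to being round. In every dimension, we show that the ball uniquely maximizes the lowest odd eigenvalue.

The trial functions are the rotations of the lowest odd mode of the ball. No formula for this mode is known, so we derive the properties we need from its minimality.

## 1. Nonlinear membranes and the isoperimetric problem

Of all free membranes with a given area, the circular one has the highest fundamental tone. This theorem of Szegő and Weinberger says, equivalently, that the disk has the smallest constant in the $L^2$ Poincaré inequality. The same is expected in $L^p$. The classical proofs do not carry over, because they rely on a linear eigenspace and on Bessel functions. The goal of this paper is to prove the $L^p$ statement, for all $p$, for plane regions with a center of symmetry.

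### Mathematical formulation

Fix $1<p<\infty$. A *region* is a bounded, connected, open set $\Omega\subset\mathbb R^d$, $d\ge2$, with Lipschitz boundary. Its *fundamental tone* is
$$
\mu_p(\Omega)=\min\left\{\frac{\int_\Omega|Du|^p\,dx}{\min_{t\in\mathbb R}\int_\Omega|u-t|^p\,dx}\;:\;u\in W^{1,p}(\Omega)\text{ nonconstant}\right\}.
$$
This is the first nonzero eigenvalue of
$$
-\operatorname{div}(|Du|^{p-2}Du)=\mu|u|^{p-2}u\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial n}=0\quad\text{on }\partial\Omega .
$$
When $\Omega=-\Omega$ we also have the *lowest odd eigenvalue*
$$
\nu_p(\Omega)=\min\left\{\frac{\int_\Omega|Du|^p\,dx}{\int_\Omega|u|^p\,dx}\;:\;0\neq u\in W^{1,p}(\Omega),\ u(-x)=-u(x)\right\}.
$$
For odd $u$, the function $t\mapsto\int_\Omega|u-t|^p\,dx$ is even and convex, so it is smallest at $t=0$. Hence $\mu_p(\Omega)\le\nu_p(\Omega)$.

### The problem

Let $\Omega^*$ be the ball centered at the origin with the same volume as $\Omega$. The open problem is whether $\mu_p(\Omega)\le\mu_p(\Omega^*)$; see [4, §1.1] and [13, §5]. Our main result settles it for centrally symmetric plane regions.

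**Theorem 1.** *Let $1<p<\infty$ and let $\Omega\subset\mathbb R^2$ be a centrally symmetric region. Then*
$$
\mu_p(\Omega)\le\mu_p(\Omega^*),\qquad\text{with equality if and only if $\Omega$ is a disk.}
$$

Theorem 1 follows from two further results. To state the first, we measure the failure of roundness and of symmetry by
$$
\alpha=\frac{|\Omega\setminus\Omega^*|}{|\Omega|},\qquad \delta=\frac{|\Omega\setminus(-\Omega)|}{|\Omega|}.
$$

**Theorem 2.** *For $1<p<\infty$ and $d\ge2$ there are constants $c,\eta>0$, depending only on $p$ and $d$, such that for every region $\Omega\subset\mathbb R^d$:*

1. *if $\Omega=-\Omega$, then $\nu_p(\Omega)\le(1-c\alpha^2)\,\nu_p(\Omega^*)$;*
2. *if $\delta\le\eta\alpha$, then $\mu_p(\Omega)\le(1-c\alpha^2)\,\nu_p(\Omega^*)$.*

**Proposition 3.** *The unit disk $\mathbb D$ satisfies $\mu_p(\mathbb D)=\nu_p(\mathbb D)$ for all $1<p<\infty$.*

Thus in the plane the conjectured inequality holds, with a remainder, whenever $\delta\le\eta\alpha$. We do not prove it for all regions. For $d\geq 3$ our result is sharp for $\nu_p$, but we do not prove that $\mu_p=\nu_p$ on the ball.

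Section 2 introduces a smooth approximation of the eigenvalue problem, which we use in Section 3 to prove Proposition 3. Section 4 proves Theorems 1 and 2. Section 5 describes what remains open, and the Appendix contains a calculus fact.

### Brief history of the problem

For $p=2$, the inequality was proved by Szegő [16] for simply connected plane regions and by Weinberger [17] in general. Brasco and Pratelli [5] added a sharp quadratic remainder. Chasman [8] adapted Weinberger's method to free plates. She used the fact that the radial integrand need only be larger inside the ball than outside, a condition she called *partial monotonicity*, and we use the same observation. Central symmetry has been used in place of Weinberger's center of mass argument in linear problems with weights [6] and with holes [1]. For the fractional Neumann Laplacian, the inequality is false [3].

For the $p$-Laplacian, the limiting case $p=1$ is known for convex plane regions, by Esposito, Ferone, Kawohl, Nitsch and Trombetti [9]. The limiting case $p=\infty$ follows from the isodiametric inequality [10]. For finite $p>1$, the closest earlier result is due to Brasco, Nitsch and Trombetti [4, Theorem 3.1]. If $\Omega$ is convex and $B$ is a ball of the same diameter, then
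$$
\mu_p(\Omega)<\lambda_p(B),\tag{1}
$$
where $\lambda_p$ is the first *Dirichlet* eigenvalue. They deduce the nonsharp volume bound $\mu_p(\Omega)<\lambda_p(\Omega^*)$ for convex regions. We know of no published proof of the sharp bound for any $p\in(1,\infty)\setminus\{2\}$, even for convex symmetric regions.

Our study of the disk uses polarization [7] and the sliding method of Berestycki and Nirenberg [2]. Lemmas 3.1 and 3.2 are quasilinear counterparts of results of Girão and Weth [12] on Poincaré–Sobolev extremals for the Dirichlet integral.

## 2. Existence, regularity and approximation

The $p$-Laplacian degenerates at critical points, which obstructs the strong comparison principle. We therefore work with a smooth problem and pass to the limit. For $0\le\varepsilon\le1$ put
$$
\Phi(\xi)=(\varepsilon^2+|\xi|^2)^{p/2}-\varepsilon^p,\qquad G(s)=(\varepsilon^2+s^2)^{p/2}-\varepsilon^p .
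$$
On the unit ball $\mathbb B\subset\mathbb R^d$ we consider, for a constant $\Lambda$, the problem
$$
-\operatorname{div}\big(D\Phi(Du)\big)=\Lambda G'(u)\quad\text{in }\mathbb B,\qquad u_r=0\quad\text{on }\partial\mathbb B.\tag{2}
$$
The differential equation is invariant under Euclidean isometries and under $u\mapsto-u$.

### Regularity

We use two standard facts.

**(R)** *Every weak solution $u\in W^{1,p}(\mathbb B)$ of (2) belongs to $C^{1,\beta}(\overline{\mathbb B})$ for some $\beta>0$. If $\varepsilon>0$, then $u\in C^\infty(\overline{\mathbb B})$.*

Indeed, $u$ is bounded by Moser iteration [15], and bounded solutions are $C^{1,\beta}$ up to the boundary by [14, Theorem 2]. For $\varepsilon>0$ the equation is then uniformly elliptic, and Schauder theory applies.

**(T)** *(Touching.) Let $\varepsilon>0$, and let $V$ be a connected, relatively open subset of $\overline{\mathbb B}$. Suppose $u\ge v$ are smooth solutions in $V$ of the differential equation in (2), and both satisfy the boundary condition on $V\cap\partial\mathbb B$. If $u=v$ at one point of $V$, then $u\equiv v$ in $V$.*

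Indeed, $u-v$ solves a linear elliptic equation with smooth coefficients. The strong maximum principle and Hopf's lemma apply at a zero of a nonnegative solution, whatever the sign of the zeroth order coefficient [11, §3.2].

### The approximating minimizers

Now let $d=2$, and define
$$
E_\varepsilon(u)=\int_{\mathbb D}\Phi(Du)\,dx,\qquad N_\varepsilon(u)=\min_{t\in\mathbb R}\int_{\mathbb D}G(u-t)\,dx .
$$
An *$\varepsilon$-minimizer* is a function that minimizes $E_\varepsilon$ subject to $N_\varepsilon=1$, normalized by adding a constant so that the minimum over $t$ occurs at $t=0$. For $\varepsilon=0$ the minimal energy is $\mu_p(\mathbb D)$.

**Lemma 2.1.** *For each $\varepsilon\in[0,1]$, $\varepsilon$-minimizers exist, and each solves (2) for some $\Lambda$. If $\varepsilon=0$, then $\Lambda=\mu_p(\mathbb D)$. Any sequence of $\varepsilon$-minimizers with $\varepsilon\to0$ has a subsequence converging in $L^p$ to a $0$-minimizer.*

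*Proof.* We have $|\xi|^p-\varepsilon^p\le\Phi(\xi)\le(|\xi|+\varepsilon)^p$, and likewise for $G$. By Minkowski's inequality,
$$
X_0-\pi\varepsilon^p\le X_\varepsilon\le\big(X_0^{1/p}+\pi^{1/p}\varepsilon\big)^p,\tag{3}
$$
where $X_\varepsilon$ is any one of $E_\varepsilon(u)$, $N_\varepsilon(u)$ and $\int G(u)\,dx$.

The functional $N_\varepsilon$ is convex and bounded on bounded subsets of $L^p$, hence continuous on $L^p$. A minimizing sequence with mean zero is bounded in $W^{1,p}$, by (3) and Poincaré's inequality. Rellich's theorem and the convexity of $E_\varepsilon$ now give a minimizer.

At each $u$, the convex functional $N_\varepsilon$ is touched from above by the differentiable functional $\int G(\,\cdot-t)\,dx$, where $t$ is optimal for $u$. So $N_\varepsilon$ is differentiable, and thus $C^1$, on every finite-dimensional subspace. At an $\varepsilon$-minimizer its derivative is $\phi\mapsto\int G'(u)\phi\,dx$, which is positive for $\phi=u$. The Lagrange multiplier rule gives (2). For $\varepsilon=0$, testing with $u$ identifies $\Lambda$.

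Finally, let $u_\varepsilon$ be $\varepsilon$-minimizers with $\varepsilon\to0$. Take a $0$-minimizer $u_0$ and numbers $s_\varepsilon>0$ with $N_\varepsilon(s_\varepsilon u_0)=1$. By (3), $s_\varepsilon\to1$, so $\limsup E_\varepsilon(u_\varepsilon)\le\mu_p(\mathbb D)$. By (3) again,
$$
\limsup E_0(u_\varepsilon)\le\mu_p(\mathbb D),\qquad \|u_\varepsilon\|_p\to1,\qquad N_0(u_\varepsilon)\to1 .
$$
A subsequence converges weakly in $W^{1,p}$ and strongly in $L^p$, and these three relations show that the limit is a $0$-minimizer. ∎

## 3. The unit disk

In the next three lemmas, $\varepsilon>0$ and $u$ is an $\varepsilon$-minimizer. We write $(r,\theta)$ for polar coordinates and $\mathbb D_+=\mathbb D\cap\{x_2>0\}$. We also write
$$
\psi=-u_\theta=x_2u_{x_1}-x_1u_{x_2},\qquad L\phi=\operatorname{div}(A\,D\phi)+q\phi,
$$
where $A=D^2\Phi(Du)$ is positive definite and $q=\Lambda G''(u)$. Differentiating (2) along rotations and translations shows that $L\psi=Lu_{x_2}=0$ in $\mathbb D$ and that $\psi_r=0$ on $\partial\mathbb D$.

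### Monotonicity of the minimizers

**Lemma 3.1.** (Angular monotonicity) *Either $u$ is radial, or after a rotation $u$ is even in $x_2$ and $\psi>0$ for $0<r\le1$, $0<\theta<\pi$.*

*Proof.* For a unit vector $e$, let $\sigma$ be reflection across the line $e^\perp$. Put $H=\{x\in\mathbb D:x\cdot e>0\}$ and $z=u-u\circ\sigma$.

Let $u^e$ equal $\max(u,u\circ\sigma)$ on $H$ and $\min(u,u\circ\sigma)$ elsewhere. At almost every pair of points $\{x,\sigma x\}$, this operation either keeps or exchanges the values of $(u,|Du|)$. So $u^e$ is also an $\varepsilon$-minimizer, and hence a smooth solution of a problem (2). On $H$ we have $u^e-u^e\circ\sigma=|z|$. By (T), $z$ is therefore positive throughout $H$, negative throughout $H$, or identically zero.

Let $a=\int_{\mathbb D}x\,u\,dx$. Since $a\cdot e=\int_H(x\cdot e)z\,dx$, the sign of $z$ on $H$ is that of $a\cdot e$. If $a=0$, then $u$ is invariant under all these reflections, so it is radial. Otherwise, rotate so that $a=(|a|,0)$. Taking $e=(0,1)$ shows that $u$ is even in $x_2$.

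For $0<\theta<\pi$ take $e=(\sin\theta,-\cos\theta)$, so that $z>0$ on $H$. For $0<r<1$, the point $(r,\theta)$ lies on the flat side of $H$. Hopf's lemma gives $0<\partial_ez=2\psi/r$ there. Thus $\psi>0$ in $\mathbb D_+$. Since $\psi_r=0$ on $\partial\mathbb D$, Hopf's lemma also excludes zeros of $\psi$ on the open upper semicircle. ∎

For the next two lemmas, assume that $u$ is not radial and has been rotated in this way.

**Lemma 3.2.** (Horizontal monotonicity) *We have $u_{x_1}>0$ in $\mathbb D$.*

*Proof.* Let $\phi=\psi\pm u_{x_2}$, so that $L\phi=0$. On the horizontal diameter, $\phi=0$ by evenness. On the upper semicircle, $u_r=0$ gives $u_{x_2}=-x_1\psi$, so $\phi=(1\mp x_1)\psi\ge0$. Hence $\zeta=\max(-\phi,0)$ belongs to $H^1_0(\mathbb D_+)$.

Test $L\phi=0$ with $\zeta$, and test $L\psi=0$ with $\zeta^2/(\psi+s)$, where $s>0$. Combining the two identities gives
$$
\int_{\mathbb D_+}(\psi+s)^2\,A\,D\Big(\frac{\zeta}{\psi+s}\Big)\cdot D\Big(\frac{\zeta}{\psi+s}\Big)\,dx=\int_{\mathbb D_+}q\,\zeta^2\,\frac{s}{\psi+s}\,dx .
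$$
The right side tends to $0$ as $s\to0$. By Fatou's lemma, $\zeta/\psi$ is constant in $\mathbb D_+$. At the point $(0,1)$ we have $\zeta=0<\psi$, so the constant is zero.

Thus $|u_{x_2}|\le\psi$ in $\mathbb D_+$, and so
$$
x_2u_{x_1}=\psi+x_1u_{x_2}\ge(1-|x_1|)\psi>0\quad\text{in }\mathbb D_+ .
$$
Dividing by $x_2$ and letting $x_2\to0$ gives $u_{x_1}\ge(1-|x_1|)\psi_{x_2}$ on the open diameter, and $\psi_{x_2}>0$ there by Hopf's lemma. Evenness covers the lower half of the disk. ∎

### The fundamental mode of the disk

**Lemma 3.3.** (Position of the nodal set) *The function $u(0,x_2)$ does not change sign.*

*Proof.* Let $\tilde u(x_1,x_2)=-u(-x_1,x_2)$. This function solves the same problem (2) and satisfies the conclusions of Lemmas 3.1 and 3.2. The difference $w=u-\tilde u$ is even in each variable, and $w(0,x_2)=2u(0,x_2)$.

Let $W$ be a component of $\{x\in\overline{\mathbb D}:w(x)\ne0\}$. Then $W$ is relatively open and path connected, and $w=0$ on $\overline W\setminus W$. We first show that $W$ meets both the unit circle and the $x_1$-axis. For this we may assume $w>0$ on $W$, by exchanging $u$ and $\tilde u$.

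*[Part 1.] $W$ meets $\partial\mathbb D$.* Suppose not. Each $x\in W$ lies on a maximal open horizontal segment in $W$. The functions $u$ and $\tilde u$ increase strictly along this segment and agree at its ends. So the segment contains a point $Tx=x+t(x)e_1$ with
$$
\tilde u(Tx)=u(x),\qquad t(x)>0 .
$$
Since $\tilde u$ is strictly increasing on every closed horizontal chord of the disk, $Tx$ is unique and depends continuously on $x$.

If $x_k\to x\in\overline W\setminus W$, then any limit point $y$ of $Tx_k$ lies on the chord through $x$ and satisfies $\tilde u(y)=u(x)=\tilde u(x)$. Hence $y=x$ and $t(x_k)\to0$. Therefore $t$ attains a positive maximum $t_0$ in $W$.

Near any maximum point we have $\tilde u(x+t_0e_1)\ge u(x)$, with equality at that point. By (T), equality holds nearby, so $t=t_0$ nearby. By connectedness, $t\equiv t_0$ on $W$. This contradicts $t\to0$ at $\overline W\setminus W$.

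*[Part 2.] $W$ meets the $x_1$-axis.* Suppose not. By evenness we may assume $W\subset\{x_2>0\}$. We repeat Part 1 with circular arcs in place of segments. Both $u$ and $\tilde u$ decrease strictly in $\theta\in[0,\pi]$, and they agree at the ends of each maximal arc $r=\text{const}$ in $W$. So there is a unique positive continuous function $t$ on $W$ with
$$
\tilde u(r,\theta-t)=u(r,\theta),\qquad (r,\theta-t)\in W .
$$
As before, $t\to0$ at each point of $\overline W\setminus W$ other than the origin.

If the origin belongs to $\overline W$, then $w(0)=0$, so $u(0)=\tilde u(0)=0$. Also $Du(0)=D\tilde u(0)$ is a positive multiple of $e_1$. Taylor expansion gives $\cos(\theta-t)=\cos\theta+O(r)$. Since $\arccos$ is uniformly continuous, $t\to0$ at the origin too.

Thus $t$ attains a positive maximum $t_0$. Near any maximum point, $\tilde u(r,\theta-t_0)\ge u(r,\theta)$, with equality at that point. Rotations preserve the boundary condition, so (T) applies even if the point lies on $\partial\mathbb D$. Again $t\equiv t_0$, which is a contradiction.

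*[Part 3.] Conclusion.* Suppose the lemma is false. Then $w$ has opposite signs at two points $(0,y_1)$ and $(0,y_2)$ with $0<y_1<y_2<1$. By Part 1, a path $\gamma_1$ on which $w\ne0$ joins $(0,y_1)$ to the unit circle. By Part 2, a path $\gamma_2$ on which $w\neq0$ joins $(0,y_2)$ to the $x_1$-axis.

The map $(x_1,x_2)\mapsto(|x_1|,|x_2|)$ preserves $w$, so we may assume both paths lie in the closed first quadrant of the disk. They are disjoint, since $w$ has opposite signs on them. But their endpoints alternate around the boundary of the quarter disk, so they must intersect. This contradiction proves the lemma. ∎

*Proof of Proposition 3.* We need only show $\nu_p(\mathbb D)\le\mu_p(\mathbb D)$. For each $\varepsilon>0$ choose an $\varepsilon$-minimizer $u_\varepsilon$. If it is not radial, Lemma 3.3 lets us assume $u_\varepsilon\ge0$ on the vertical diameter, after replacing $u_\varepsilon$ by $\tilde u_\varepsilon$ if necessary. Then $u_\varepsilon\ge0$ on $\{x_1>0\}$, by Lemma 3.2.

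By Lemma 2.1, there is therefore a $0$-minimizer $u$ that is either radial or nonnegative on $\{x_1>0\}$. Since $\int|u|^{p-2}u\,dx=0$, its positive and negative parts $u^\pm$ are both nonzero. Testing (2) with them gives
$$
\int_{\mathbb D}|Du^\pm|^p\,dx=\mu_p(\mathbb D)\int_{\mathbb D}|u^\pm|^p\,dx .
$$
If $u$ were radial, one of $u^\pm$ would vanish on $\partial\mathbb D$. That would give $\lambda_p(\mathbb D)\le\mu_p(\mathbb D)$, contrary to (1). So $u^-$ vanishes on $\{x_1>0\}$. The function $u^-(x)-u^-(-x)$ is then odd and has Rayleigh quotient $\mu_p(\mathbb D)$. ∎

## 4. Proof of the isoperimetric inequality

We return to arbitrary dimension $d\ge2$. The proof of Theorem 2 has the following steps:

- definition of the trial functions;
- partial monotonicity of their averaged energy density;
- rearrangement;
- correction for the lack of symmetry.

Both $\mu_p$ and $\nu_p$ scale like length to the power $-p$, while $\alpha$ and $\delta$ are scale invariant. So we assume $\Omega^*=\mathbb B$, and write $\nu=\nu_p(\mathbb B)$.

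Fix an odd minimizer $v$ for $\nu$ with $\int_{\mathbb B}|v|^p\,dx=1$. The weak form of (2), with $\varepsilon=0$ and $\Lambda=\nu$, holds for odd test functions by minimality and for even ones by parity. Hence $v\in C^1(\overline{\mathbb B})$ by (R). Let $M=\max|v|$. The positive constants $c_1,c_2,c_3$ below depend only on $p$, $d$ and this fixed choice of $v$.

For $0<s\le1$, define an odd Lipschitz function on $\mathbb R^d$ by
$$
v_s(x)=\begin{cases}v(x)&\text{when }|x|\le s,\\ v(sx/|x|)&\text{when }|x|\ge s.\end{cases}
$$
Our trial functions are $U_R(x)=v_1(Rx)$, for $R\in O(d)$.

Write $\langle f\rangle_r$ for the mean of $f$ over the sphere $|x|=r$, and $D_\tau$ for the part of the gradient tangent to that sphere. Put
$$
F(r)=\big\langle|Dv_1|^p-\nu|v_1|^p\big\rangle_r,\qquad b(s)=\big\langle|D_\tau v|^p\big\rangle_s ,
$$
where $F(1)$ is computed from inside the ball. Then $F$ is continuous on $(0,1]$, and $\int_{\mathbb B}F(|x|)\,dx=0$.

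**Lemma 4.1.** (Partial monotonicity) *We have $b(1)>0$, and*
$$
F(r)\ge F(1)\quad\text{for }0<r\le1,\qquad F(r)\le F(1)-b(1)(1-r^{-p})\quad\text{for }r>1 .
$$

*Proof.* For $r>s$ the function $v_s$ has no radial derivative, so
$$
\big\langle|Dv_s|^p-\nu|v_s|^p\big\rangle_r=(s/r)^p\,b(s)-\nu\langle|v|^p\rangle_s\le F(s)-b(s)\big(1-(s/r)^p\big).\tag{4}
$$
Taking $s=1$ proves the inequality for $r>1$.

Now let $s<1$. Since $v_s$ is odd, the definition of $\nu$ gives
$$
\int_{\mathbb B}\big(|Dv_s|^p-\nu|v_s|^p\big)\,dx\ \ge\ 0=\int_{\mathbb B}\big(|Dv|^p-\nu|v|^p\big)\,dx .
$$
The two integrands agree for $|x|<s$. Cancelling that part and using (4), we obtain
$$
\int_s^1F(r)\,r^{d-1}\,dr\le\int_s^1\Big(F(s)-b(s)\big(1-(s/r)^p\big)\Big)r^{d-1}\,dr.\tag{5}
$$
Let $\overline F(s)$ be the mean of $F(|x|)$ over the shell $s<|x|<1$. By (5), $\overline F(s)\le F(s)$, and so
$$
\overline F{}'(s)=\frac{s^{d-1}\big(\overline F(s)-F(s)\big)}{\int_s^1r^{d-1}\,dr}\le0 .
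$$
Therefore $F(s)\ge\overline F(s)\ge\overline F(1-)=F(1)$.

Finally, suppose $b(1)=0$. Then $v$ is constant on $\partial\mathbb B$, and by oddness it vanishes there. So $F\ge F(1)\ge0$ on $(0,1]$. Since $\int_{\mathbb B}F\,dx=0$, we get $F\equiv0$ on $(0,1]$. Now (5) forces $b(s)=0$ for all $s$. Thus $v$ is both radial and odd, so $v\equiv0$, a contradiction. ∎

**Lemma 4.2.** (Rearrangement) *There is an $R\in O(d)$ such that*
$$
\int_\Omega|DU_R|^p\,dx\le\nu\int_\Omega|U_R|^p\,dx-c_1\alpha^2.\tag{6}
$$

*Proof.* For almost every $x$, the average of $|DU_R(x)|^p-\nu|U_R(x)|^p$ over $R\in O(d)$ is $F(|x|)$. By Fubini's theorem, it suffices to prove $\int_\Omega F\,dx\le-c_1\alpha^2$.

The sets $\Omega\setminus\mathbb B$ and $\mathbb B\setminus\Omega$ both have volume $\alpha|\mathbb B|$. So by Lemma 4.1,
$$
\int_\Omega F\,dx=\int_{\Omega\setminus\mathbb B}F\,dx-\int_{\mathbb B\setminus\Omega}F\,dx\le-b(1)\int_{\Omega\setminus\mathbb B}\big(1-|x|^{-p}\big)\,dx .
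$$
At least half of the volume of $\Omega\setminus\mathbb B$ lies where $|x|^d\ge1+\alpha/2$. There, by concavity in $\alpha\in[0,1]$,
$$
1-|x|^{-p}\ge1-(1+\alpha/2)^{-p/d}\ge\big(1-(2/3)^{p/d}\big)\alpha .
$$
We may thus take $c_1=\tfrac12b(1)|\mathbb B|\big(1-(2/3)^{p/d}\big)$. ∎

Fix this $R$, and write
$$
N=\int_\Omega|U_R|^p\,dx,\qquad N_*=\min_{t\in\mathbb R}\int_\Omega|U_R-t|^p\,dx .
$$
Note that $N_*\le N\le M^p|\mathbb B|$.

**Lemma 4.3.** (Lack of symmetry) *We have $N_*\ge N-c_3\delta^2$.*

*Proof.* Comparing $\Omega$ with $\mathbb B$ gives $N\ge1-M^p|\mathbb B|\alpha$, while (6) gives $N\ge c_1\alpha^2/\nu$. Together these imply $N\ge c_2$, whatever the value of $\alpha$.

The odd function $|U_R|^{p-2}U_R$ has integral zero over $\Omega\cap(-\Omega)$. So its integral over $\Omega$ has absolute value at most $M^{p-1}|\mathbb B|\delta$. The optimal $t$ satisfies $|t|\le M$. Integrating Fact A of the Appendix, we find
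$$
N_*\ge N-pM^{p-1}|\mathbb B|\,\delta\,|t|+\frac{k_pc_2}{4M^2}\,t^2 .
$$
Minimizing the right side over $t$ proves the lemma. ∎

*Proof of Theorem 2.* If $\alpha=0$, then $\Omega$ and $\mathbb B$ have the same closure. A Lipschitz region is the interior of its closure, so $\Omega=\mathbb B$, and both claims hold. Assume now that $\alpha>0$, and set
$$
c=\frac{c_1}{2\nu M^p|\mathbb B|},\qquad \eta^2=\frac{c_1}{2\nu c_3}.
$$

If $\Omega=-\Omega$, then $U_R$ is a trial function for $\nu_p(\Omega)$. By (6),
$$
\nu_p(\Omega)\le\nu-c_1\alpha^2/N\le\nu(1-c\alpha^2).
$$

If $\delta\le\eta\alpha$, then (6) and Lemma 4.3 give
$$
\int_\Omega|DU_R|^p\,dx\le\nu N_*+\nu c_3\delta^2-c_1\alpha^2\le\nu N_*-\tfrac12c_1\alpha^2 .
$$
In particular $N_*>0$. Dividing by $N_*$ yields $\mu_p(\Omega)\le\nu(1-c\alpha^2)$. ∎

*Proof of Theorem 1.* Translate $\Omega$ so that its center of symmetry is the origin. Then
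$$
\begin{aligned}
\mu_p(\Omega)&\le\nu_p(\Omega)\\
&\le(1-c\alpha^2)\,\nu_p(\Omega^*)&&\text{by Theorem 2}\\
&=(1-c\alpha^2)\,\mu_p(\Omega^*)&&\text{by Proposition 3 and scaling.}
\end{aligned}
$$
If $\mu_p(\Omega)=\mu_p(\Omega^*)$, then $\alpha=0$, and so $\Omega=\Omega^*$. ∎

## 5. Future directions

### Regions without symmetry

To use $U_R$ without loss, one needs $\int_\Omega|U_R|^{p-2}U_R\,dx=0$. For $p=2$ these conditions, taken over all $R$, reduce to $d$ equations, which Weinberger solved by translating $\Omega$. For $p\ne2$ we have no such reduction. Lemma 4.3 absorbs the loss when $\delta\le\eta\alpha$, but our method says nothing sharp about the remaining regions.

### Higher dimensions

By Theorem 2, Theorem 1 extends to any dimension in which $\mu_p(\mathbb B)=\nu_p(\mathbb B)$. The obstacle to proving this identity is Part 2 of Lemma 3.3. For $d\ge3$, shifting the polar angle of an axially symmetric solution does not produce another solution.

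## Appendix: A calculus fact

**Fact A.** *There is a constant $k_p>0$ such that for $M>0$ and $|a|,|t|\le M$,*
$$
|a-t|^p\ge|a|^p-p|a|^{p-2}a\,t+\frac{k_p}{4M^2}\,|a|^p\,t^2 .
$$

*Proof.* We may assume $t\ne0$. On the set $|a|+|t|=1$, $t\neq0$, the quotient
$$
\frac{|a-t|^p-|a|^p+p|a|^{p-2}a\,t}{t^2}
$$
is continuous, and it is positive by strict convexity. It tends to $p(p-1)/2$ as $t\to0$. So it has a positive lower bound $k_p$ on this set. By homogeneity, for general $a$ and $t$ it is at least $k_p(|a|+|t|)^{p-2}$, which is at least $k_p|a|^p/(2M)^2$. ∎
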